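\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Grpd}{\mathsf{Grpd}}
\newcommand{\SkCat}{\mathsf{SkCat}}
\newcommand{\Isom}{\mathsf{Iso}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Arrows}{\mathsf{Ar}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\edge}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that groupoids and skeletal categories form a
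pretorsion theory in $\Cat$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Borceux, Campanini, Gran and Tholen
that groupoids and skeletal categories form a pretorsion theory in the
category $\Cat$ of small categories. It follows from one observation: the
universal functor identifying isomorphic objects has a left inverse up to
natural isomorphism. No word problem has to be solved, and the argument can
be carried out without the axiom of choice.
\end{abstract}

\section{Introduction}

A \emph{pretorsion theory} places every object of a category in a short
exact sequence, between a \emph{torsion} object and a \emph{torsion-free}
one. Exactness is taken relative to the objects that are of both kinds, so
that no zero object is required. The notion is due to Facchini and
Finocchiaro \cite{FF}, whose example is formed by the equivalence relations
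and the partial orders among preordered sets. Its general theory is developed
in \cite{FFG}.

Borceux, Campanini, Gran and Tholen extended that example to $\Cat$, with the
groupoids as torsion objects and the skeletal categories as torsion-free
objects \cite[Theorem~4.1]{BCGT}. The exact sequence of a small category
$\calC$ is
\[
\Isom(\calC)\xrightarrow{\ i\ }\calC\xrightarrow{\ Q\ }\calQ ,
\]
where $i$ is the inclusion of the groupoid of isomorphisms and $Q$
universally identifies isomorphic objects. The identification makes new pairs
of arrows composable, and so creates new arrows. The difficulty is to show
that $Q$ nevertheless reflects isomorphisms and that $\calQ$ is skeletal.

In \cite{BCGT} this is done by computing the arrows of $\calQ$. A result of
Isbell and B\"orger represents each of them by a unique reduced word, and an
induction on cancellations then determines the invertible words. Such a
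normal form also appears in Higgins \cite[Chapter~10]{Higgins}. For the
quotient that identifies all objects, Wehrung \cite[Sections~3
and~4]{Wehrung} proves it briefly by confluence and deduces the reflection of
invertibility. This shortens the first step of \cite{BCGT}, but leaves the
analysis of invertible words in place.

In the present note we dispense with both steps. The usual retraction of
$\calC$ onto a skeleton identifies isomorphic objects, so it factors through
$Q$. This gives a functor $S\colon\calQ\to\calC$ with
$SQ\cong\id_{\calC}$, and both properties follow at once
(Proposition~\ref{key}). The proof in \cite{BCGT} needs no axiom of choice,
and we retain this feature by observing that it suffices to treat finitely
many objects at a time (Proposition~\ref{nochoice}).

The retraction onto a skeleton is classical \cite[Section~IV.4]{MacLane}. The
exact sequence, and the deduction of the theorem from the two properties, are
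those of \cite{BCGT}. Our contribution is to use the retraction to prove the
two properties. We conclude with an appendix, not needed for the theorem, in
which the same method recovers the other result announced in the abstract of
\cite{BCGT}: every coequalizer of functors with discrete domain is faithful
and reflects isomorphisms.

\section{Pretorsion theories and trivial functors}

Let $\calT$ and $\calF$ be classes of objects of a category, each closed
under isomorphisms. Call an arrow \emph{trivial} if it factors through an
object of $\calT\cap\calF$, and write $\calZ$ for the class of trivial
arrows. An arrow $k$ is a \emph{$\calZ$-kernel} of $q$ if $qk$ is trivial and
every $m$ with $qm$ trivial factors uniquely through $k$. Dually, $q$ is a
\emph{$\calZ$-cokernel} of $k$ if $qk$ is trivial and every $h$ with $hk$
trivial factors uniquely through $q$. When both conditions hold, $(k,q)$ is a
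\emph{short $\calZ$-exact sequence}.

\begin{definition}[\cite{FF,FFG}]
The pair $(\calT,\calF)$ is a \emph{pretorsion theory} if:
\begin{description}
\item[PT1] all arrows from an object of $\calT$ to an object of $\calF$ are
trivial;
\item[PT2] each object $A$ lies in a short $\calZ$-exact sequence
$T\to A\to F$ with $T\in\calT$ and $F\in\calF$.
\end{description}
\end{definition}

We work in $\Cat$, taking for $\calT$ the class $\Grpd$ of groupoids and for
$\calF$ the class $\SkCat$ of \emph{skeletal} categories, those in which
isomorphic objects are equal. Then
\begin{equation}\label{trivial}
\text{a functor is trivial}\iff
\text{it sends every arrow to an automorphism.}
\end{equation}
Indeed, all arrows of a skeletal groupoid are automorphisms, and functors
preserve automorphisms. Conversely, the automorphisms of any small category
$\calY$ form a subcategory $\Aut(\calY)$, which is a skeletal groupoid.

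\section{The coequalizer identifying isomorphic objects}

Say that a functor $H$ \emph{identifies isomorphic objects} if $A\cong B$
implies $HA=HB$. For every small category $\calC$ there is a functor
$Q\colon\calC\to\calQ$ in $\Cat$, surjective on objects, with the following
universal property:
\begin{description}
\item[(U)] $Q$ identifies isomorphic objects, and every functor on $\calC$
that does so factors uniquely through $Q$.
\end{description}
This is the coequalizer considered in \cite[Section~4]{BCGT}. Let us recall
its construction by generators and relations
\cite[Sections~II.7 and~II.8]{MacLane}. Let $\Gamma(\calC)$ be the graph
whose vertices are the isomorphism classes $[A]$ of objects of $\calC$, with
one edge $\edge f\colon[A]\to[B]$ for each arrow $f\colon A\to B$. Then
$\calQ$ is the category of paths in $\Gamma(\calC)$, modulo the congruence
generated by
\begin{equation}\label{relations}
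\edge g\edge f=\edge{gf}\quad(\text{$gf$ defined in $\calC$}),
\qquad \edge{\id_A}=\id_{[A]},
\end{equation}
and $Q$ sends $A$ to $[A]$ and $f$ to the class of $\edge f$. A functor on
$\calQ$ amounts to a graph morphism on $\Gamma(\calC)$ respecting
\eqref{relations}, that is, to a functor on $\calC$ identifying isomorphic
objects. This is (U).

\begin{proposition}\label{key}
The functor $Q$ reflects isomorphisms, and the category $\calQ$ is skeletal.
\end{proposition}

\begin{proof}
Choose a representative in each isomorphism class of objects of $\calC$. For
each object $A$, write $RA$ for the representative of $[A]$ and choose an
isomorphism $u_A\colon A\to RA$. The formula
\[
Rf=u_B\,f\,u_A^{-1}\qquad(f\colon A\to B)
\]
makes $R$ a functor $\calC\to\calC$. It identifies isomorphic objects, so by
(U) we have $R=SQ$ for some functor $S\colon\calQ\to\calC$.

If $Qf$ is invertible, then so is $Rf=SQf$, and hence so is
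$f=u_B^{-1}(Rf)u_A$.

If $QA\cong QB$, then $A\cong SQA\cong SQB\cong B$, and hence $QA=QB$. Since
$Q$ is surjective on objects, $\calQ$ is skeletal.
\end{proof}

A reader who accepts the axiom of choice can now go straight to
Section~\ref{main-section}.

\begin{proposition}\label{nochoice}
Proposition~\ref{key} holds without the axiom of choice.
\end{proposition}

\begin{proof}
If $\calC$ has finitely many objects, the proof above makes only finitely
many choices, and so is valid as it stands.

In general, let $p\colon[A]\to[B]$ and $p'\colon[B]\to[A]$ be paths
representing mutually inverse arrows of $\calQ$. We must show that
$[A]=[B]$, and that $f$ is invertible if $p$ is a single edge $\edge f$. Each
of $p'p$ and $pp'$ can be turned into an empty path by finitely many
applications of \eqref{relations}, in either direction, to subpaths. Let
$\calC'$ be the full subcategory of $\calC$ on $A$, $B$ and the domains and
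codomains of the finitely many arrows occurring in these two computations. By
fullness, objects of $\calC'$ that are isomorphic in $\calC$ are isomorphic
in $\calC'$. Thus $\Gamma(\calC')$ embeds in $\Gamma(\calC)$, and both
computations take place in $\Gamma(\calC')$, using only the relations
\eqref{relations} of $\calC'$. So $p$ is already invertible in the quotient
associated with $\calC'$, and the finite case gives both conclusions.
\end{proof}

\section{The pretorsion theory in $\Cat$}\label{main-section}

\begin{theorem}[Theorem~4.1 in \cite{BCGT}]\label{main}
In $\Cat$, the classes $\calT=\Grpd$ and $\calF=\SkCat$ form a pretorsion
theory.
\end{theorem}

\begin{proof}
Both classes are closed under isomorphisms of categories. A functor from a
groupoid to a skeletal category sends each arrow to an isomorphism, which
must be an automorphism. By \eqref{trivial}, this proves PT1.

For PT2, let $\calC$ be a small category, let $\Isom(\calC)$ be the groupoid
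consisting of all its objects and all its isomorphisms, and consider
\[
\Isom(\calC)\xrightarrow{\ i\ }\calC\xrightarrow{\ Q\ }\calQ ,
\]
where $i$ is the inclusion. By Proposition~\ref{key}, $\calQ$ is skeletal.

For a functor $H\colon\calC\to\calY$, \eqref{trivial} shows that $Hi$ is
trivial exactly when $H$ identifies isomorphic objects. So (U) says precisely
that $Q$ is a $\calZ$-cokernel of $i$. In particular $Qi$ is trivial.

Finally, let $G\colon\calX\to\calC$ be such that $QG$ is trivial. For every
arrow $x$ of $\calX$, the arrow $QGx$ is invertible, and hence so is $Gx$ by
Proposition~\ref{key}. Thus $G$ factors through the inclusion $i$,
necessarily uniquely, and $i$ is a $\calZ$-kernel of $Q$.
\end{proof}

\begin{corollary}[Corollary~4.2 in \cite{BCGT}]
The functor $Q\colon\calC\to\calQ$ is a reflection of $\calC$ into the full
subcategory $\SkCat$ of $\Cat$.
\end{corollary}

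\begin{proof}
The category $\calQ$ is skeletal, and every functor into a skeletal category
identifies isomorphic objects. Now apply (U).
\end{proof}

\begin{remark}[The role of the skeleton]
As \cite[Remark~4.3]{BCGT} points out, $\calQ$ need not be a skeleton of
$\calC$. If $\calC$ has two objects and exactly one arrow in each hom-set,
then its skeleton is the terminal category, whereas $\calQ$ is the group
$\mathbb Z$. This is consistent with our argument. The functor $S$ need not
be faithful, and we use only that $SQ\cong\id_{\calC}$.
\end{remark}

\section{Appendix: Identifying arbitrary objects}

When the objects to be identified are not isomorphic, we can first represent
them by isomorphic sets and then argue as in Proposition~\ref{key}. For this
we combine two familiar devices: the Cayley representation of a category, and
the shift of Hilbert's hotel, as used in the Eilenberg swindle. No choice is
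involved.

\begin{proposition}[Propositions~3.4 and~3.6 in \cite{BCGT}]
Let $Q\colon\calB\to\calQ$ be the coequalizer in $\Cat$ of
$F,G\colon\calA\rightrightarrows\calB$, with $\calA$ discrete. Then $Q$ is
faithful and reflects isomorphisms.
\end{proposition}

\begin{proof}
Put $X=\Arrows(\calB)\times\{0,1,2,\dots\}$, where $\Arrows(\calB)$ is the
set of arrows of $\calB$. For each object $A$ of $\calB$, let
\[
PA=\{(h,n)\in X\mid n\geq1\text{ or $h$ has codomain $A$}\}.
\]
For $f\colon A\to B$, let $Pf\colon PA\to PB$ send $(h,0)$ to $(fh,0)$ and
fix each $(h,n)$ with $n\geq1$. Then $P$ is a functor to sets. There are
bijections
\[
u_A\colon PA\to X,\qquad
u_A(h,n)=
\begin{cases}
(h,n)&\text{if $h$ has codomain $A$,}\\
(h,n-1)&\text{otherwise.}
\end{cases}
\]
The formula $Rf=u_B(Pf)u_A^{-1}$ defines a functor from $\calB$ to the monoid
of maps $X\to X$, regarded as a category with one object. Since $\calA$ is
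discrete, $RF=RG$, so $R$ factors through $Q$.

If $f,f'\colon A\to B$ satisfy $Qf=Qf'$, then $Rf=Rf'$, so $Pf=Pf'$.
Evaluating at $(\id_A,0)$ gives $f=f'$.

If $Qf$ is invertible, then $Rf$ is bijective, and so is $Pf$. The preimage
of $(\id_B,0)$ under $Pf$ has the form $(g,0)$, with $g\colon B\to A$ and
$fg=\id_B$. Since $Pf$ sends both $(gf,0)$ and $(\id_A,0)$ to $(f,0)$, we
also have $gf=\id_A$.
\end{proof}

\end{document}
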